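\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the Gowers--Janzer bound\\ for the Erd\H os--Rogers function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{s,t}(n)$ be the largest $k$ such that every $K_t$-free graph on $n$ vertices has $k$ vertices spanning no $K_s$. For $s+2\leq t\leq 2s-1$, Gowers and Janzer proved that $f_{s,t}(n)\leq n^{\alpha_{s,t}}(\log n)^{O(1)}$ with an explicit $\alpha_{s,t}<1/2$. We give a short proof of their theorem, with the same exponent for every pair. We keep their random model and replace its analysis. The only outside tools are the inequalities of Markov and Chernoff, and no computer check is needed.
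\end{abstract}

\section{Introduction}

Can a large graph on $n$ vertices avoid $K_5$ and still have a triangle in every set of $n^{0.49}$ vertices? With $K_4$ in place of $K_5$ this is impossible, since every graph has a neighbourhood or an independent set of size about $\sqrt n$. With $K_5$ it can be done, but the known constructions take considerable effort to analyse.

The question concerns a function introduced by Erd\H os and Rogers \cite{ER}. For $2\leq s<t$, let $f_{s,t}(n)$ be the largest $k$ such that every $K_t$-free graph on $n$ vertices has a $K_s$-free induced subgraph on $k$ vertices. General bounds were found by Bollob\'as and Hind \cite{BH}, Krivelevich \cite{K} and Sudakov \cite{S}. Dudek and R\"odl \cite{DR} had the idea of building examples out of many complete $s$-partite graphs. This led, through the work of Wolfovitz \cite{W} and of Dudek, Retter and R\"odl \cite{DRR}, to the estimate $f_{s,s+1}(n)=n^{1/2+o(1)}$. Morris, Sahasrabudhe and Verstra\"ete \cite{MSV} have since shown that the order of magnitude is $\sqrt{n\log n}$.

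Gowers and Janzer \cite{GJ} placed the $s$-partite graphs entirely at random and obtained an exponent below $1/2$ whenever $s+2\leq t\leq 2s-1$. Their bound has been improved for $t=s+2$ by Janzer and Sudakov \cite{JS}, and for $t>3s/2$ by Brada\v c, Janzer and Sarkar \cite{BJS}. Both improvements use finite geometry and hypergraph containers. For $s+3\leq t\leq 3s/2$ the bound of \cite{GJ} is still the best known (see \cite{BJS}), and we are aware of no proof other than the original one.

\subsection{Our results}

Throughout, $s\geq 3$ and $s+2\leq t\leq 2s-1$. Write $d=t-s$, so that $2\leq d\leq s-1$, and set
\[
\alpha_1=\frac{(s-2)d(t+s-1)+2d}{(2s-3)d(t+s-1)-2s+4},\qquad
\alpha_2=\frac{(s-2)(s-1)d+s-1}{(2s-3)(s-1)d+2s-t}.
\]
Let $\alpha=\max\{\alpha_1,\alpha_2\}$. We give a short, self-contained proof of the following result.

\begin{theorem}[Gowers and Janzer]\label{main}
There is a constant $c=c(s,t)$ such that $f_{s,t}(n)\leq n^{\alpha}(\log n)^c$ for all $n\geq 3$.
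\end{theorem}

In \cite{GJ} the choice between $\alpha_1$ and $\alpha_2$ is made by an explicit list of pairs $(s,t)$. Lemma~\ref{same} in the appendix confirms that the list always selects the larger number, so Theorem~\ref{main} is exactly their Theorem~1.

\subsection{An overview of the argument}

Take $s=3$ and $t=5$, so that $\alpha=6/13$. There are about $n^{9/13}$ colours, and each vertex receives each colour with probability $n^{-7/13}$. On the vertices of each colour we put a random complete tripartite graph, and we discard every edge whose ends share two colours. Three facts are then needed. First, each way of colouring a $K_5$ is expected to occur less often than a coloured pair of vertices. Secondly, each $K_5$ has a part, called a core, such that no edge lies in many cores. Thirdly, every set of slightly more than $n^{6/13}$ vertices contains triangles of many different colours. Given these, a random thinning of the edges breaks every core and leaves a triangle in every such set.

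This model, its exponents and this plan are due to Gowers and Janzer, who in turn credit the idea of their random deletion step to Wolfovitz \cite{W}. What is new here is how the three facts are proved, which accounts for most of the length of \cite{GJ}.

The first fact is an inequality about partitions of the edges of $K_t$ into cliques. In \cite{GJ} it is proved by local modifications and a case analysis, with a computer check for $t\leq 13$. We assign weights to the edges and sum over the cliques. Counting pairs relative to a largest clique is a familiar device in design theory; see for example \cite{DJO}.

For the second fact, \cite{GJ} enumerates unions of overlapping cores and estimates the frequency of each by a recursive procedure. We change the definition: our core is an inclusion-minimal set of vertex--colour incidences that contains a coloured pair and is rarer than one. Minimality supplies exactly the hypothesis needed for the moment argument of Janson, Oleszkiewicz and Ruci\'nski \cite{JOR,JR}, which then takes a few lines.

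For the third fact, the difficulty is that different triangles do not survive independently. This is handled in \cite{GJ} by conditioning on logarithmically many bipartitions of the colours. We use the standard method of switchings, which needs no independence between the triangles. Finally, we thin the edges by independent marking instead of a random greedy process, which removes the need for McDiarmid's inequality.

Section~\ref{construction} defines the graph and shows that it is $K_t$-free. Section~\ref{deduction} finds the copies of $K_s$. The three lemmas used along the way are proved in Section~\ref{auxiliary}, and the arithmetic concerning $\alpha$ is in the appendix.

\section{The construction and the main result}\label{construction}

\begin{remark}
We fix $s$ and $t$, on which all implied constants may depend, and take $n$ to be large. Logarithms are natural, and ``with high probability'' means with probability $1-o(1)$.
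\end{remark}

Put
\[
\beta=1-\alpha,\qquad \delta=s-(2s-1)\alpha,\qquad \eta=2\beta-\delta=(2s-3)\alpha-(s-2).
\]
The next lemma, verified in the appendix, contains all that we use about $\alpha$. The numbers $\alpha_1$ and $\alpha_2$ are the values of $\alpha$ that give equality in (b) and (c) respectively.

\begin{lemma}\label{numbers}
The following inequalities hold.
\begin{enumerate}[label=(\alph*)]
\item $\alpha<\frac12<\delta<1$ and $\frac{2}{t+1}\leq\eta<\frac12<\beta$.
\item $\bigl(\binom t2-\binom s2\bigr)\eta+(s-2)\beta\geq t-2$.
\item $\bigl((s-1)d+1\bigr)\eta+(t-3)\beta\geq t-2$.
\end{enumerate}
\end{lemma}

Let $L=\lceil\log n\rceil$, $\Delta=L^{t^2+1}$ and $\Lambda=\Delta^{s^2}$, and define
\[
m=\lceil n^{\delta}\rceil-1,\qquad \gamma=n^{-\beta},\qquad a=\lceil n^{\alpha}\rceil\Lambda,\qquad h=a\Lambda.
\]
Since $\delta-\beta=(s-1)(1-2\alpha)$ and $\delta+(s-1)\alpha-s\beta=0$, Lemma~\ref{numbers}(a) gives
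\begin{equation}\label{sizes}
m<n^\delta<n,\quad h=o(m),\quad a\gamma=o(1),\quad m\gamma\geq n^{\Omega(1)},\quad ma^s\gamma^s=\Theta(a\Lambda^{s-1})=\Omega(h\Lambda).
\end{equation}

Let $V$ be a set of $n$ vertices. We call the elements of $[m]$ \emph{colours} and the elements of $V\times[m]$ \emph{labels}. Choose $F\subseteq V\times[m]$ by including each label independently with probability $\gamma$, and let $S_i=\{x\in V:(x,i)\in F\}$.

\begin{definition}
A \emph{configuration} is a set $H$ of at most $t^2$ labels. If $H$ involves $p$ vertices and $q$ colours, its \emph{frequency} is $w(H)=n^pm^q\gamma^{|H|}$. A \emph{cherry} of colour $i$ is a configuration $\{(x,i),(y,i)\}$ with $x\neq y$; its frequency is $w_0=n^2m\gamma^2$.

A configuration is \emph{rare} if it contains a cherry and has frequency less than $w_0$. A \emph{core} is a rare configuration with no rare proper subset. Two cherries \emph{conflict} if they have different colours and some core contained in $F$ contains them both.
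\end{definition}

Given $F$, we make a second round of random choices, all independent. Each label in $F$ is given a uniformly random number from $[s]$, and each cherry contained in $F$ is \emph{marked} with probability $1/\Delta$. Define a graph $G$ on $V$ by joining distinct vertices $x$ and $y$ if
\begin{enumerate}[label=(G\arabic*)]
\item there is exactly one colour $i$ with $x,y\in S_i$,
\item the labels $(x,i)$ and $(y,i)$ have different numbers, and
\item the cherry $\{(x,i),(y,i)\}$ is marked and conflicts with no marked cherry.
\end{enumerate}

\begin{theorem}\label{graph}
The graph $G$ is $K_t$-free, and with high probability every set of $a$ vertices contains a $K_s$ of $G$.
\end{theorem}

This gives $f_{s,t}(n)<a$ for large $n$. Theorem~\ref{main} follows, since the finitely many remaining $n\geq3$ are covered by increasing $c$.

As in \cite{GJ}, a \emph{scheme} is a family $\mathcal D$ of subsets of a $t$-element set, called \emph{blocks}, such that each block has between $2$ and $s$ elements and each pair lies in exactly one block. We define the \emph{cost} of a block of size $j$ to be
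\[
\kappa(j)=j\beta-\delta=\eta+(j-2)\beta.
\]
The following inequality is proved in Subsection~\ref{secscheme}.

\begin{lemma}\label{scheme}
The blocks of any scheme have total cost at least $t-2+\eta$.
\end{lemma}

\begin{lemma}\label{free}
The graph $G$ contains no $K_t$.
\end{lemma}

\begin{proof}
We first note that a rare configuration contains cherries of two different colours. Indeed, suppose that in a configuration one colour appears in $j\geq2$ labels and every other colour appears at most once. At least $j$ vertices are involved, and each other colour that appears contributes a factor $m\gamma\geq 1$ to the frequency. So the frequency is at least $m(n\gamma)^j\geq w_0$.

Now suppose that $X$ spans a $K_t$. Let $I$ be the set of colours $i$ for which $D_i=S_i\cap X$ has at least two elements. By (G1) and (G2) these sets form a scheme, and $|I|\geq2$ because $t>s$. The set $H=\{(x,i):i\in I,\ x\in D_i\}\subseteq F$ has at most $\sum_{i\in I}|D_i|(|D_i|-1)=t(t-1)$ labels. By Lemma~\ref{scheme} and the inequality $m<n^\delta$,
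\[
\frac{w(H)}{w_0}=n^{t-2}m^{|I|-1}\gamma^{|H|-2}<n^{t-2+\eta-\sum_{i\in I}\kappa(|D_i|)}\leq 1.
\]
Thus $H$ is rare. It therefore contains a core, and hence two conflicting cherries. By (G1), each of these is the unique cherry of $F$ on some edge of $G[X]$. This contradicts (G3).
\end{proof}

\section{The proof of Theorem \ref{graph}}\label{deduction}

We need two properties of $F$, both proved in Section~\ref{auxiliary}. Say that a colour $i$ is \emph{private} for a set $A\subseteq V$ if $|S_i\cap A|=s$ and $|S_i\cap S_j\cap A|\leq1$ for every $j\neq i$.

\begin{lemma}\label{private}
With high probability, every set of $a$ vertices has at least $h$ private colours.
\end{lemma}

\begin{lemma}\label{conflicts}
With high probability, every cherry conflicts with at most $\Delta$ others.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{graph}]
The first assertion is Lemma~\ref{free}. For the second, fix $F$ with the two properties above, and fix a set $A$ of $a$ vertices. By the union bound, it suffices to show that $G[A]$ is $K_s$-free with probability $o(n^{-a})$.

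For each private colour $i$, let $P_i$ be the set of the $\binom s2$ cherries of colour $i$ on $S_i\cap A$. Let $N_i$ consist of $P_i$ and all cherries that conflict with a member of $P_i$. Let $B_i$ be the event that the labels $(x,i)$ with $x\in S_i\cap A$ get distinct numbers and that the marked members of $N_i$ are exactly those of $P_i$. Cherries of the same colour do not conflict, so $B_i$ implies that $S_i\cap A$ spans a $K_s$. Moreover,
\[
\mathbb P[B_i]\geq s^{-s}\Delta^{-\binom s2}(1-1/\Delta)^{\binom s2\Delta}=\Omega\bigl(\Delta^{-\binom s2}\bigr).
\]

If a cherry $R$ belongs to $N_i$, then $i$ is the colour of $R$ or of a cherry conflicting with $R$. So each cherry belongs to at most $\Delta+1$ of the sets $N_i$. As these sets have size $O(\Delta)$, we can greedily select $\Omega(h/\Delta^2)$ of them that are pairwise disjoint. The corresponding events $B_i$ are independent, so the probability that they all fail is at most
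\[
\exp\bigl(-\Omega\bigl(h\Delta^{-\binom s2-2}\bigr)\bigr)\leq\exp(-a\Delta)=o(n^{-a}).\qedhere
\]
\end{proof}

\section{The proofs of the three lemmas}\label{auxiliary}

\subsection{The proof of Lemma \ref{conflicts}}

Fix a cherry $R$, and let $\mathcal H$ be the family of all cores in $V\times[m]$ that contain $R$. We claim that every configuration $K\supseteq R$ satisfies
\begin{equation}\label{extension}
\sum_{H\in\mathcal H,\ H\supseteq K}\gamma^{|H\setminus K|}\leq C,\qquad\text{where } C=t^42^{t^4}.
\end{equation}
Take $H$ in this sum. Either $K=H$, or $K$ is not rare and so $w(K)\geq w_0$. In both cases $w(H)\leq w(K)$. If $H$ involves $p$ vertices and $q$ colours that $K$ does not, this says that $\gamma^{|H\setminus K|}\leq n^{-p}m^{-q}$. For given $p$ and $q$ there are at most $n^pm^q$ ways to choose the new vertices and colours, and then at most $2^{t^4}$ ways to choose $H$. Summing over $0\leq p,q<t^2$ proves (\ref{extension}).

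Next let $U\supseteq R$ be any set of at most $t^2L$ labels. For $H\in\mathcal H$ there are at most $(t^2L)^{t^2}$ possibilities for $K=H\cap U$, so (\ref{extension}) gives
\begin{equation}\label{step}
\sum_{H\in\mathcal H}\gamma^{|H\setminus U|}\leq C(t^2L)^{t^2}.
\end{equation}
Let $Z$ be the number of members of $\mathcal H$ contained in $F$. Then
\[
\mathbb E[Z^L]=\sum_{H_1,\dots,H_L\in\mathcal H}\gamma^{|H_1\cup\dots\cup H_L|}\leq\bigl(C(t^2L)^{t^2}\bigr)^L,
\]
where we have summed over $H_L,\dots,H_1$ in turn, applying (\ref{step}) to $H_j$ with $U=R\cup H_1\cup\dots\cup H_{j-1}$. Since $\Delta=L^{t^2+1}$, Markov's inequality yields
\[
\mathbb P[Z\geq\Delta/t^4]\leq\bigl(O(1/L)\bigr)^L=o(n^{-3}).
\]
There are at most $n^3$ choices of $R$, and a core contains at most $t^4$ cherries. The lemma follows.\qed

\subsection{The proof of Lemma \ref{private}}

With high probability, $F$ has the following properties.
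\begin{enumerate}[label=(\roman*)]
\item Each $S_i$ has at most $2n\gamma$ elements, and each vertex lies in at most $2m\gamma$ of the $S_i$.
\item For any set $A$ of $a$ vertices and any set $I$ of $a$ colours, $|F\cap(A\times I)|\leq aL$.
\end{enumerate}
Indeed, (i) follows from (\ref{sizes}) and Chernoff's inequality, which gives $\mathbb P[Y\geq2\mathbb EY]\leq e^{-\mathbb EY/3}$ for binomial $Y$. The probability that (ii) fails is at most $n^{2a}\binom{a^2}{aL}\gamma^{aL}\leq n^{2a}(ea\gamma)^{aL}=o(1)$.

Suppose that (i) and (ii) hold. Let $|A|=a$ and write $T_i=S_i\cap A$. By (ii), the $a$ largest sets $T_i$ have total size at most $aL$, so each of the others has size at most $L$. Together with (i), this gives
\begin{equation}\label{sparse}
\sum_i|T_i|\leq 2am\gamma\leq \frac m2,\qquad
\sum_i|T_i|^2\leq 2n\gamma\cdot aL+L\cdot2am\gamma\leq\frac{a^2}{L}.
\end{equation}

Now fix $A$, and drop the assumption that (i) and (ii) hold. For a sequence $T=(T_1,\dots,T_m)$ of subsets of $A$, let
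\[
\mu(T)=\prod_i\gamma^{|T_i|}(1-\gamma)^{a-|T_i|}
\]
be the probability that $S_i\cap A=T_i$ for all $i$. The sequence determines which colours are private. Call it \emph{bad} if it satisfies (\ref{sparse}) and has fewer than $h$ private colours. By the union bound over $A$, it is enough to prove that $\sum_{T\text{ bad}}\mu(T)=o(n^{-a})$.

A \emph{move} replaces an empty set $T_i$ by an $s$-subset of $A$ that meets every set of the current sequence in at most one vertex. It makes $i$ private, changes the status of no other colour, and multiplies $\mu$ by at least $\gamma^s$.

Start from a bad sequence and make $h$ moves. At every stage at least $m/2-h$ of the sets are empty. Also, at most $a^2/L+hs^2=o(a^2)$ pairs lie inside one of the sets, so only $o(a^s)$ of the $s$-subsets of $A$ are forbidden. Hence each move can be made in at least $M=\frac m3\binom as$ ways.

The final sequence $T'$ has fewer than $2h$ private colours, and these include the $h$ colours used in the moves. From $T'$ and the ordered list of those colours we can recover both the bad sequence and the moves. So each $T'$ arises in at most $(2h)^h$ ways, and
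\[
(M\gamma^s)^h\sum_{T\text{ bad}}\mu(T)\leq(2h)^h\sum_{T'}\mu(T')\leq(2h)^h.
\]
By (\ref{sizes}) we have $M\gamma^s=\Omega(h\Lambda)$. Therefore $\sum_{T\text{ bad}}\mu(T)\leq e^{-h}=o(n^{-a})$.\qed

\subsection{The proof of Lemma \ref{scheme}}\label{secscheme}

Let $B$ be a largest block of the scheme $\mathcal D$, and let $b=|B|$.

\medskip
\noindent\emph{Case 1: $b\leq d$.} Every block size $j$ satisfies $\frac{j+1}{t+1}\leq\frac{d+1}{t+1}\leq\frac12<\beta$, so
\[
\kappa(j)\geq\eta+\frac{(j-2)(j+1)}{t+1}=\frac{j(j-1)}{t+1}+\Bigl(\eta-\frac2{t+1}\Bigr).
\]
The last bracket is non-negative by Lemma~\ref{numbers}(a), and $\sum_{D\in\mathcal D}|D|(|D|-1)=t(t-1)$. Hence the total cost is at least $\frac{t(t-1)-2}{t+1}+\eta=t-2+\eta$.

\medskip
\noindent\emph{Case 2: $d+1\leq b\leq s$.} Put $r=t-b$ and $\theta=\min\{\eta,\,2(\beta-\eta)/r\}>0$. Give weight $\eta$ to each pair with exactly one element in $B$, and weight $\theta$ to each pair disjoint from $B$.

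Each block $D\neq B$ costs at least the total weight of its pairs. To see this, let $j=|D\setminus B|\leq r$, and note that $\beta-\eta\geq j\theta/2$. If $D$ meets $B$, it does so in one element, and
\[
\kappa(j+1)=j\eta+(j-1)(\beta-\eta)\geq j\eta+\tbinom j2\theta.
\]
If $D$ misses $B$, then $j\geq 2$ and $\beta\geq\eta+j\theta/2\geq(j+1)\theta/2$, so
\[
\kappa(j)\geq\theta+\tfrac12(j-2)(j+1)\theta=\tbinom j2\theta.
\]
The total cost is therefore at least
\begin{equation}\label{total}
\kappa(b)+br\eta+\tbinom r2\theta.
\end{equation}

If $\theta=\eta$, then (\ref{total}) equals $\eta+\bigl(\binom t2-\binom b2\bigr)\eta+(b-2)\beta$, which is a concave function of $b$. This function is at least $t-2+\eta$ at $b=2$, because $\eta\geq2/(t+1)$, and at $b=s$, by Lemma~\ref{numbers}(b). So the same is true in between.

Otherwise $\theta=2(\beta-\eta)/r$, and (\ref{total}) equals $\eta+\bigl((b-1)r+1\bigr)\eta+(t-3)\beta$. Since
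\[
(b-1)r-(s-1)d=(s-b)(b-d-1)\geq0,
\]
this is at least $t-2+\eta$ by Lemma~\ref{numbers}(c).\qed

\appendix
\section{Appendix}

For real $z$, write $\beta(z)=1-z$ and $\eta(z)=(2s-3)z-(s-2)$, and let
\begin{align*}
g_1(z)&=\bigl(\tbinom t2-\tbinom s2\bigr)\eta(z)+(s-2)\beta(z)-(t-2),\\
g_2(z)&=\bigl((s-1)d+1\bigr)\eta(z)+(t-3)\beta(z)-(t-2).
\end{align*}
Expanding, with $\binom t2-\binom s2=d(t+s-1)/2$, shows that $g_1$ and $g_2$ are increasing linear functions vanishing at $\alpha_1$ and $\alpha_2$ respectively. The denominator of $\alpha_2$ equals $Q=(s-2)(2s-1)d+s$, and
\begin{equation}\label{values}
Q\,\eta(\alpha_2)=(s-2)(t-1)+1,\qquad Q\,\beta(\alpha_2)=(s-2)sd+1.
\end{equation}

\begin{proof}[Proof of Lemma \ref{numbers}]
Parts (b) and (c) state that $g_1(\alpha)\geq0$ and $g_2(\alpha)\geq0$, which hold because $\alpha\geq\alpha_1,\alpha_2$. For (a), both
\[
2g_1(1/2)=(s-2)(d-1)+\tbinom d2\qquad\text{and}\qquad 2g_2(1/2)=(s-2)(d-1)
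\]
are positive. So $\alpha<1/2$, which gives $\eta<1/2<\beta$ and $\delta>1/2$. Next, by (\ref{values}),
\[
Q\bigl((t+1)\eta(\alpha_2)-2\bigr)=(s-2)\bigl((s-d)^2+2d-2\bigr)+d-1>0.
\]
Hence $\eta\geq\eta(\alpha_2)>2/(t+1)\geq1/s$. Finally, $(2s-3)(1-\delta)=(2s-1)\eta-1>0$.
\end{proof}

The last lemma plays no part in the proof of Theorem~\ref{main}; it only matches our statement with that of \cite{GJ}. There a pair $(s,t)$ is called \emph{regular} if it is $(10,14)$ or $(10,15)$, or if $s\geq11$ and $s+3\leq t\leq2s-4$. The exponent is taken to be $\alpha_1$ for regular pairs and $\alpha_2$ for the rest.

\begin{lemma}\label{same}
We have $\alpha_1>\alpha_2$ if and only if $(s,t)$ is regular.
\end{lemma}

\begin{proof}
We have $g_2(z)-g_1(z)=\frac{d-1}2\bigl(2\beta(z)-(d+2)\eta(z)\bigr)$, and $\alpha_1>\alpha_2$ exactly when this is positive at $z=\alpha_2$. By (\ref{values}),
\[
Q\bigl(2\beta(\alpha_2)-(d+2)\eta(\alpha_2)\bigr)=(s-2)\bigl((d-2)(s-d-3)-4\bigr)-d.
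\]
If $(d-2)(s-d-3)\leq4$, this is negative. If $(d-2)(s-d-3)\geq5$, then $d\leq s-4$ and it is positive. The integers $d-2\geq0$ and $s-d-3$ add up to $s-5$. So their product is at least $5$ precisely when $s\geq11$ and both are positive, or when $s=10$ and they are $2$ and $3$ in some order. These are the regular pairs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} B. Bollob\'as and H. R. Hind, Graphs without large triangle free subgraphs, \emph{Discrete Math.} 87 (1991), 119--131.

\bibitem{BJS} D. Brada\v c, O. Janzer and R. Sarkar, On the asymptotics of the Erd\H os--Rogers function, arXiv:2609.37987.

\bibitem{DJO} A. Davoodi, R. Javadi and B. Omoomi, Pairwise balanced designs and sigma clique partitions, arXiv:1411.0266.

\bibitem{DRR} A. Dudek, T. Retter and V. R\"odl, On generalized Ramsey numbers of Erd\H os and Rogers, \emph{J. Combin. Theory Ser. B} 109 (2014), 213--227.

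\bibitem{DR} A. Dudek and V. R\"odl, On $K_s$-free subgraphs in $K_{s+k}$-free graphs and vertex Folkman numbers, \emph{Combinatorica} 31 (2011), 39--53.

\bibitem{ER} P. Erd\H os and C. A. Rogers, The construction of certain graphs, \emph{Canad. J. Math.} 14 (1962), 702--707.

\bibitem{GJ} W. T. Gowers and O. Janzer, Improved bounds for the Erd\H os--Rogers function, \emph{Advances in Combinatorics} 2020:3, 27 pp.

\bibitem{JOR} S. Janson, K. Oleszkiewicz and A. Ruci\'nski, Upper tails for subgraph counts in random graphs, \emph{Israel J. Math.} 142 (2004), 61--92.

\bibitem{JR} S. Janson and A. Ruci\'nski, Upper tails for counting objects in randomly induced subhypergraphs and rooted random graphs, \emph{Ark. Mat.} 49 (2011), 79--96.

\bibitem{JS} O. Janzer and B. Sudakov, Improved bounds for the Erd\H os--Rogers $(s,s+2)$-problem, arXiv:2307.05441.

\bibitem{K} M. Krivelevich, Bounding Ramsey numbers through large deviation inequalities, \emph{Random Structures Algorithms} 7 (1995), 145--155.

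\bibitem{MSV} R. Morris, J. Sahasrabudhe and J. Verstra\"ete, On the Erd\H os--Rogers function, arXiv:2607.16118.

\bibitem{S} B. Sudakov, Large $K_r$-free subgraphs in $K_s$-free graphs and some other Ramsey-type problems, \emph{Random Structures Algorithms} 26 (2005), 253--265.

\bibitem{W} G. Wolfovitz, $K_4$-free graphs without large induced triangle-free subgraphs, \emph{Combinatorica} 33 (2013), 623--631.

\end{thebibliography}

\end{document}
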